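\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\Opt}{\textnormal{Opt}\xspace}
\newcommand{\Pool}{\textnormal{\textsc{Pool}}\xspace}
\DeclareMathOperator{\dist}{dist}

\title{A Simple Competitive Algorithm for\\ Throughput Maximization on Identical Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Moseley, Pruhs, Stein and Zhou proved that online preemptive throughput maximization on $m>1$ identical machines admits a deterministic $O(1)$-competitive algorithm. We give a short, self-contained proof of their theorem. One algorithm with two rules handles all $m>1$ and all laxities, and we compare it directly with the optimal migratory schedule.
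\end{abstract}

\section{Introduction}\label{sec_intro}

We study how to meet as many deadlines as possible when jobs arrive over time and may be preempted.

\begin{definition}[Throughput Maximization]
There are $m$ identical machines and a finite set $J$ of jobs. Job $j$ has a \emph{release time} $r_j\ge0$, a \emph{size} $x_j>0$ and a \emph{deadline} $d_j$, all revealed at time $r_j$. At any time, up to $m$ distinct released jobs may be run, each at unit rate. Preemption and migration are free. Job $j$ is \emph{completed} if it receives $x_j$ units of processing by time $d_j$, and the goal is to complete as many jobs as possible.
\end{definition}

The \emph{window} of $j$ is $[r_j,d_j]$, its length is $w_j=d_j-r_j$, and the \emph{laxity} of $j$ is $\ell_j=w_j-x_j$. No schedule completes a job of negative laxity, so we assume $\ell_j\ge0$. An online algorithm is \emph{$c$-competitive} if on every instance it completes at least $1/c$ times as many jobs as an optimal offline schedule.

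On one machine, no deterministic algorithm is $O(1)$-competitive~\cite{BHS94}, although a randomized one is~\cite{KP03}. The case of general $m>1$ was settled by Moseley, Pruhs, Stein and Zhou~\cite{MPSZ24}, and theirs is the only earlier proof that we know of. It divides the machines among three algorithms: that of~\cite{LMNY13} for jobs of high laxity, shortest remaining processing time (SRPT), and an algorithm \textsc{MLax} that keeps a stack of jobs on each machine. The analysis removes migration from the optimum using~\cite{KP01}, brings the result into a special forest form using~\cite{KP03}, and then applies several charging schemes. For $m<48$ it switches to the two-machine algorithm of~\cite{KP03}.

\subsection{Our Results}

We give a new proof of the main theorem of~\cite{MPSZ24}, in the same model and with an explicit constant, which we have not optimized.

\begin{thm}\label{thm_main}
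For every $m>1$, the deterministic algorithm \Pool of Section~\ref{sec_alg} is $1090$-competitive for Throughput Maximization on $m$ machines.
\end{thm}

The proof uses no outside result. Table~\ref{table} compares it with the earlier one.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
 & \cite{MPSZ24} & This paper\\ \hline\hline
Partner of SRPT & one stack per machine & one set of $\lfloor m/2\rfloor$ jobs\\ \hline
Small $m$ & algorithm of \cite{KP03} & no separate algorithm\\ \hline
High laxity & algorithm of \cite{LMNY13} & no separate algorithm\\ \hline
Optimal schedule & transformed using \cite{KP01,KP03} & used as it is\\ \hline
\end{tabular}
\caption{Ingredients of the two proofs}\label{table}
\end{table}

\subsection{Scheduling Policies}

We write $x_j(t)$ for the remaining processing time of $j$ at time $t$ in our algorithm's schedule. A released job is \emph{feasible} at $t$ if $0<x_j(t)\le d_j-t$. An \emph{event} is a time at which a job is released or our algorithm completes a job. The algorithm acts only at events, so it runs a fixed set of jobs on each half-open interval $[t,t')$ between consecutive events. Ties between jobs are broken by order of arrival.

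We fix an optimal schedule \Opt, and also write \Opt for the set of jobs it completes. We let $A$ be the number of jobs that our algorithm completes, and call all other jobs \emph{lost}.

\subsection{Algorithm and Technical Overview}\label{sec_alg}

Let $k=\lfloor m/2\rfloor$. The algorithm runs SRPT on $k$ machines. It uses $k$ more machines to preserve the laxity of a few jobs, so that SRPT has a chance to finish them later.

Let $\rho(t)$ be the $k$-th smallest remaining processing time among the jobs feasible at $t$, or $\infty$ if there are fewer than $k$ such jobs. The algorithm stores a time $S$, initially $0$.

\begin{definition}[Eligible Jobs and the Pool]
A released job $j$ is \emph{eligible} if $r_j\ge S+w_j$. The \emph{pool} consists of the $k$ eligible jobs of largest laxity $\ell_j$, or of all eligible jobs if there are fewer than $k$. Completed jobs are not excluded from either definition.
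\end{definition}

At each event $t$, after taking note of all releases and completions at $t$, \Pool does the following.
\begin{enumerate}[a)]
\item If the pool has $k$ jobs, and each has laxity at least $2\rho(t)$, set $S\leftarrow t$. This is a \emph{reset}, and it empties the pool.
\item Until the next event, run the $k$ feasible jobs of shortest remaining processing time (all of them, if there are fewer), together with every unfinished job in the pool.
\end{enumerate}
At most $2k\le m$ jobs run at once. We will use two immediate properties.
\begin{enumerate}[(P1)]
\item\label{P_srpt} \emph{At every time $t$, the $k$ shortest feasible jobs are running. In particular, a feasible job $j$ that is not running has $x_j(t)\ge\rho(t)$.} Indeed, between events no job becomes feasible, and no job shrinks faster than a running one.
\item\label{P_pool} \emph{An unfinished job in the pool has run without interruption since its release.} Indeed, it was released after the latest reset. Between resets the eligible set only grows, so the job has been in the pool since its release.
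\end{enumerate}
By \ref{P_pool}, only feasible jobs are run. Hence a lost job always has $x_j(t)>0$, and it is feasible throughout $[r_j,r_j+\ell_j]$.

\subsubsection*{Analysis Sketch}

Call every $k$-th completion time of \Pool a \emph{checkpoint}. We can afford to lose $O(m)$ jobs of \Opt per checkpoint.
\begin{itemize}
\item Section~\ref{sec_prelim} puts a price on time. The whole time axis costs at most $3$ per checkpoint.
\item Section~\ref{sec_patient} treats the lost jobs that can comfortably wait for the next checkpoint. \Opt pays a constant price for the time it spends on each of them.
\item Section~\ref{sec_urgent} treats the other lost jobs. \Opt has room for only $O(m)$ of them per checkpoint or reset. Resets are few, because each one either accounts for $k$ completed jobs or ends a period whose price is at least a constant. The eligibility rule makes this period long enough to collect that price.
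\end{itemize}
Section~\ref{sec_final} adds up the bounds.

\subsection{Related Work}

Pairing SRPT with a rule that prefers jobs of larger laxity is the idea of Kalyanasundaram and Pruhs~\cite{KP03}, extended to many machines in~\cite{MPSZ24}. Our Lemma~\ref{lem_check} is a form of Proposition~3.3 of~\cite{MPSZ24}, and our two classes of lost jobs play roles similar to their non-viable and viable jobs. Pricing time is the usual dual-fitting method, applied to throughput with slack in~\cite{LMNY13}. Lemma~\ref{lem_volume} is a standard load argument; see~\cite{CMS18} for its use in machine minimization and~\cite{KK26} for offline throughput. What we add is the pool with its reset rule, and the price function built from the checkpoints.

In~\cite{KP03,MPSZ24} the component algorithms make their decisions independently. Here SRPT takes over jobs that were partly processed in the pool. Our proof therefore relies on the migration that the model allows, and it does not recover the randomized one-machine result of~\cite{KP03}. Offline, any set of jobs that can be completed on $m$ machines can be completed without migration on $2m-1$ machines~\cite{MZ26}, which sharpens~\cite{KP01}. For recent work on preemption without resumption, see~\cite{BHM26}.

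\section{Structure of the Two Schedules}\label{sec_prelim}

This section collects what we need to know about \Pool and \Opt. We begin with \Pool.

\begin{definition}[Checkpoints]
List the $A$ completion times of \Pool in nondecreasing order, with multiplicity. The times in positions $k,2k,3k,\dots$ are the \emph{checkpoints}. We let $N\le A/k$ be the number of distinct checkpoints.
\end{definition}

Any interval in which \Pool completes $k$ jobs contains a checkpoint.

\begin{lem}\label{lem_check}
Each of the following intervals contains a checkpoint:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $(t,t+\rho(t)]$, if $\rho(t)<\infty$;
\item $(t,t+x_j(t)]$, if $j$ is lost and is feasible at $t$;
\item $(t+\ell_j,d_j]$, if $j$ is lost, $t\ge r_j$, and $j$ runs throughout $[r_j,t)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $b=t+\rho(t)$. Among $t$ and the events in $(t,b)$, let $t'$ be the last with $t'+\rho(t')\le b$. The $k$ shortest feasible jobs at $t'$ are running, and each finishes by $b$ unless it is interrupted. Suppose that one of them, $j$, is next interrupted at $t''$. Then $t''$ is an event in $(t',b)$, and \ref{P_srpt} gives $t''+\rho(t'')\le t''+x_j(t'')\le b$, contrary to the choice of $t'$. So all $k$ jobs complete in $(t,b]$.

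(ii) As $j$ is lost, there is a first time $t'\ge t$ at which it is not running. It is still feasible then, so \ref{P_srpt} gives $t'+\rho(t')\le t'+x_j(t')=t+x_j(t)$. Apply (i) at $t'$.

(iii) We have $0<x_j(t+\ell_j)\le x_j(t)=d_j-(t+\ell_j)$. Apply (ii) at $t+\ell_j$.
\end{proof}

\begin{definition}[Price]
A \emph{gap} is a closed interval between two consecutive distinct checkpoints. The \emph{price} at time $t$ is
\[
p(t)=\sum_{\text{gaps }g}\frac{|g|}{(|g|+\dist(t,g))^2}.
\]
\end{definition}

\begin{lem}\label{lem_price}
We have $\int_{\mathbb R}p\le3N$. If an interval $I$ contains checkpoints $u<v$, then $p\ge(v-u)/|I|^2$ throughout $I$.
\end{lem}
\begin{proof}
The term of a gap $g$ integrates to $1$ over $g$, and to $1$ over each of the two half-lines outside $g$. If $t\in I$, every gap $g\subseteq[u,v]$ has $|g|+\dist(t,g)\le|I|$, and the lengths of these gaps sum to $v-u$.
\end{proof}

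We turn to \Opt. It leaves a job $j\in\Opt$ unprocessed for only $\ell_j$ time in its window. Thus, for every subinterval $I$ of that window,
\begin{equation}\label{eq_load}
\text{\Opt runs $j$ for at least $|I|-\ell_j$ time during $I$.}
\end{equation}

\begin{lem}\label{lem_volume}
Let $T$ be a time and let $s,c>0$. At most $2(c+1)m$ jobs $j\in\Opt$ satisfy $T\in[r_j,d_j]$, $x_j\ge s$ and $\ell_j\le cs$.
\end{lem}
\begin{proof}
The window of such a job has a subinterval of length $\ell_j+s\le(c+1)s$ that contains $T$. By~\eqref{eq_load}, \Opt runs the job for at least $s$ time within distance $(c+1)s$ of $T$. The machines can do only $2(c+1)sm$ work there.
\end{proof}

\section{\Pool is Competitive with Patient Jobs}\label{sec_patient}

For a lost job $j$, let $o_j\ge r_j$ be the first time at which \Pool is not running $j$. This time is an event, and $j$ is feasible at $o_j$. Let $T_j$ be the first checkpoint after $o_j$. By Lemma~\ref{lem_check}(ii), it exists and satisfies
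\begin{equation}\label{eq_T}
r_j\le o_j<T_j\le o_j+x_j(o_j)=r_j+x_j.
\end{equation}

\begin{definition}[Patient and Urgent Jobs]
A lost job $j$ is \emph{patient} if $\ell_j\ge2(T_j-o_j)$, and \emph{urgent} otherwise.
\end{definition}

\begin{thm}\label{thm_patient}
\Opt completes at most $27mN$ patient jobs.
\end{thm}
\begin{proof}
Let each job of \Opt pay the integral of $p$ over the times at which \Opt runs it. By Lemma~\ref{lem_price} the payments total at most $3mN$. We show that every patient job $j\in\Opt$ pays at least $1/9$.

Suppose first that $\ell_j\ge2x_j$. Every time in the window of $j$ lies in a subinterval $I=[a,a+3x_j]$ of the window. Job $j$ is feasible at $a$ and at $a+2x_j$, so by Lemma~\ref{lem_check}(ii) both the first and the last third of $I$ contain a checkpoint. Lemma~\ref{lem_price} gives $p\ge1/(9x_j)$ on $I$, and hence on the whole window. So $j$ pays at least $1/9$.

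Now suppose that $\ell_j<2x_j$, so that $w_j\ge3\ell_j/2$. As $j$ is patient, $T_j\le o_j+\ell_j/2$. By Lemma~\ref{lem_check}(iii) there is a checkpoint $v\in(o_j+\ell_j,d_j]$, and so $\delta=v-T_j>\ell_j/2$. Extend $[T_j,v]$ to a subinterval $I$ of the window with $|I|=\min(3\delta,w_j)\ge3\ell_j/2$. By~\eqref{eq_load}, \Opt runs $j$ for at least $|I|/3$ time during $I$. By Lemma~\ref{lem_price}, $p\ge\delta/|I|^2\ge1/(3|I|)$ on $I$. Again $j$ pays at least $1/9$.
\end{proof}

\section{\Pool is Competitive with Urgent Jobs}\label{sec_urgent}

It remains to bound the urgent jobs, and this is where the pool is needed.

\begin{thm}\label{thm_urgent}
\Opt completes at most $336\,mA/k$ urgent jobs.
\end{thm}

Cut the time from $0$ to the last checkpoint at every checkpoint and every reset. We call the resulting half-open intervals $[a,b)$ \emph{epochs}. By~\eqref{eq_T}, the time $o_j$ of every lost job lies in an epoch. The theorem follows from two lemmas, which we prove below.

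\begin{lem}\label{lem_epoch}
For each epoch $E$, \Opt completes at most $24m$ urgent jobs $j$ with $o_j\in E$.
\end{lem}

\begin{lem}\label{lem_reset}
There are at most $A/k+12N$ resets.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm_urgent}]
Each epoch ends at a checkpoint or a reset, so there are at most $A/k+13N\le14A/k$ epochs. Each contributes at most $24m$ jobs.
\end{proof}

\subsection{Proof of Lemma~\ref{lem_epoch}}

Rule b) uses the same value of $S$ throughout $E$, and all times in $E$ have the same next checkpoint $T$. Let $U$ be the set of urgent jobs $j\in\Opt$ with $o_j\in E$. By~\eqref{eq_T} and urgency, each $j\in U$ has $T$ in its window and satisfies
\begin{equation}\label{eq_urgent}
\ell_j<2(T-o_j)\le2x_j.
\end{equation}
We split $U$ by eligibility, and apply Lemma~\ref{lem_volume} to each part.

\emph{Jobs with $r_j<S+w_j$.} Since $S\le o_j$, such a job has $\ell_j<2(T-S)$. By~\eqref{eq_T} and~\eqref{eq_urgent}, it also has
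\[
T-S=(T-r_j)+(r_j-S)<x_j+w_j<4x_j.
\]
Lemma~\ref{lem_volume} with $s=(T-S)/4$ and $c=8$ shows that there are at most $18m$ such jobs.

\emph{Jobs with $r_j\ge S+w_j$.} If there are any, let $j$ be one of smallest size. We claim that every job $i$ in this part has $\ell_i<2x_j$.

If $o_i\ge o_j$, then~\eqref{eq_urgent} gives $\ell_i<2(T-o_i)\le2(T-o_j)\le2x_j$. So suppose that $o_i<o_j$. At time $o_i$, job $i$ is eligible, unfinished and not running. The pool therefore consists of $k$ jobs of laxity at least $\ell_i$. This is still true at $o_j$, because the eligible set only grows during $E$. The event $o_j$ lies in the interior of $E$, so rule a) does not reset there. Hence $\ell_i<2\rho(o_j)$. Finally, $j$ is feasible and not running at $o_j$, so $\rho(o_j)\le x_j$ by \ref{P_srpt}. This proves the claim.

Lemma~\ref{lem_volume} with $s=x_j$ and $c=2$ shows that this part has at most $6m$ jobs. Thus $|U|\le24m$. \qed

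\subsection{Proof of Lemma~\ref{lem_reset}}

Consider a reset at time $t$, and take $S$ and the pool as they were when rule a) tested them. The \emph{period} of the reset is $(S,t]$. Different resets have disjoint periods. The $k$ pool jobs were released during the period, so different resets also have disjoint pools. Hence at most $A/k$ resets have a pool with no lost job.

Suppose instead that the pool contains a lost job $j$. Since $\rho(t)\le\ell_j/2$, Lemma~\ref{lem_check}(i) gives a checkpoint $u\in(t,t+\ell_j/2]$. By \ref{P_pool} and Lemma~\ref{lem_check}(iii), there is a checkpoint $v\in(t+\ell_j,d_j]$. Put $\delta=v-t>\ell_j$. Then $v-u\ge\delta/2$. Because $j$ is eligible,
\[
\delta\le w_j\le r_j-S\le t-S.
\]
For each $\tau\in[t-\delta,t]$, apply Lemma~\ref{lem_price} with $I=[\tau,v]$. This gives
\[
\int_S^t p(\tau)\,d\tau\ \ge\ \int_{t-\delta}^{t}\frac{\delta/2}{(v-\tau)^2}\,d\tau\ =\ \frac{\delta}{2}\Bigl(\frac1\delta-\frac1{2\delta}\Bigr)\ =\ \frac14.
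\]
The periods are disjoint and $\int p\le3N$, so there are at most $12N$ resets of this kind. \qed

\section{Putting it all together}\label{sec_final}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Every job of \Opt is completed by \Pool, is patient, or is urgent. We have $N\le A/k$, and $m\le3k$ because $m\ge2$. Theorems~\ref{thm_patient} and~\ref{thm_urgent} now give
\[
|\Opt|\ \le\ A+27mN+336\,\frac{mA}{k}\ \le\ \Bigl(1+363\,\frac mk\Bigr)A\ \le\ 1090\,A.\qedhere
\]
\end{proof}

\end{document}
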